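\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\HW}{\mathrm{HW}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\dlog}{d\log}

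\begin{document}

\title[$p$-adic uniformization of supermoduli]{$p$-adic uniformization of the moduli of $\mathcal{N}=1$ SUSY curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd prime $p$, we construct a $p$-adic uniformization of the compactified moduli superstack of pointed $\mathcal{N}=1$ SUSY curves. First, we define an ordinary locus, which is \'etale over this superstack with dense image. We show that it carries a canonical Frobenius lifting, of slope $1$ in the bosonic directions and slope $\frac12$ in the fermionic directions, and that its universal curve carries a canonical superprojective structure. Then we prove that, on this locus, the Donagi--Witten obstruction comes from an extension of lisse $\ZZ_p$-sheaves, and that this one extension determines the superstack to all orders in the odd moduli. Finally, we prove that the extension does not split in genus at least three, nor in genus two with marked points.
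\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{0.1}
The purpose of this paper is \emph{to uniformize the moduli of $\mathcal{N}=1$ SUSY curves over $\ZZ_p$, and to use the uniformization to describe their global structure}.

Over $\mathbb{C}$, super Riemann surfaces are uniformized by the super upper half plane (cf.\ \cite{CR}). Their moduli superstack was compactified by P. Deligne (cf.\ \cite{Del}, \cite{FKP}). Y. Wakabayashi \cite{Wak} constructed a logarithmic compactification over $\ZZ[\frac12]$, whose reduced stack classifies twisted spin curves.

The best-known results on the global structure of these superstacks are negative. R. Donagi and E. Witten \cite{DW1} proved that there is no projection onto the moduli of spin curves when $g\geq5$. M. Corr\^ea, R. Donagi and S. Noja \cite{CDN} recently extended this to $g\geq3$. Both proofs detect the first of a series of obstructions to splitting, and neither describes the superstack beyond second order in the odd moduli. This leaves the following question (cf.\ \cite{Wak}, \S\,0.4).
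\begin{quote}
\textit{Which data on the moduli of spin curves are needed to recover the moduli of SUSY curves canonically?}
\end{quote}

\subsection*{0.2}
Our answer is arithmetic. For hyperbolic curves, S. Mochizuki \cite{Mo} found a $p$-adic counterpart of the Fuchsian and Bers uniformizations. It consists of a canonical Frobenius lifting on an ordinary locus over the moduli of curves, together with a Frobenius invariant indigenous bundle. We know of no earlier theory of this kind for SUSY curves.

The map $(z|\theta)\mapsto(z^p|\sqrt p\,\theta)$ preserves the superconformal structure generated by $\partial_\theta+\theta z\partial_z$. Accordingly, we require a Frobenius lifting to carry odd functions to $\sqrt p$ times odd functions (cf.\ Definition \ref{dFrob}). A product of two odd coordinates then has the same slope as the logarithm of an even coordinate. This coincidence, which has no counterpart in the bosonic theory, produces the extension in Theorem B.

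\subsection*{0.3}
Let $p$ be an odd prime, let $k=\overline{\FF}_p$, and let $g,r\geq0$ be integers with $r$ even and $2g-2+r>0$. Write $\fM$ for the $p$-adic completion of the moduli log superstack of stable log twisted SUSY curves of type $(g,r,2)$ in the sense of \cite{Wak}. The marked points are Ramond punctures.

In \S\,1 we define a \emph{Hasse section} $h$ of a spin curve $(C,L)$ in characteristic $p$, and we define when $(C,L,h)$ is \emph{ordinary}. Ordinary triples form a stack $N$ over $\FF_p$. Superprojective structures are treated as superopers (cf.\ \S\,2.2), and their Frobenius invariance is defined in Definition \ref{dinv}.

\begin{intthm}\leavevmode
\begin{itemize}
\item[(i)] $N$ is the reduced special fiber of a unique formal superstack $\fN$ \'etale over $\fM$. The image of $\fN$ is dense in $\fM$.
\item[(ii)] There is a unique pair $(\Phi,P)$ consisting of a Frobenius lifting $\Phi$ on $\fN$ and a $\Phi$-invariant superoper $P$ on the universal curve.
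\item[(iii)] Let $T$ be a $\ZZ_p$-flat log formal superscheme with a Frobenius lifting $\phi$. A morphism $\iota:T\to\fN$ is compatible with $\phi$ and $\Phi$ if and only if the induced curve over $T$ has a $\phi$-invariant superoper. This superoper is then $\iota^*P$.
\item[(iv)] $\Phi$ is ordinary: its differential, divided by $p$ on even forms and by $\sqrt p$ on odd forms, is invertible. It is covered by a canonical ordinary superconformal Frobenius lifting on the locus $h\neq0$ of the universal curve.
\end{itemize}
\end{intthm}

Let $\fN_t\subseteq\fN$ be the formal stack defined by the ideal generated by the odd functions, and let $\cF$ be its conormal bundle.

\begin{intthm}
There is a canonical exact sequence of lisse $\ZZ_p$-sheaves on $N$
\begin{equation}\label{eE}
0\to{\textstyle\bigwedge^2}\VV\to\EE\to\UU\to0,
\end{equation}
with $\VV\otimes\cO_{\fN_t}=\cF$ and $\UU\otimes\cO_{\fN_t}=\Omega_{\fN_t}$, which has the following properties.
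\begin{itemize}
\item[(i)] Its tensor product with $\cO_{\fN_t}$ is the logarithmic Donagi--Witten extension, which represents the first obstruction to splitting.
\item[(ii)] Modulo each $p^n$, the log superstack $\fN$ is canonically the twist of $(\fN_t,\bigwedge^\bullet\cF)$ by the torsor of splittings of \eqref{eE}. Here $\mathcal{H}om(\UU,\bigwedge^2\VV)$ acts by exponentiating vector fields.
\item[(iii)] Over any open substack, the log projections $\fN\to\fN_t$ compatible with Frobenius correspond bijectively to the splittings of \eqref{eE}.
\item[(iv)] At a $k$-point classifying a smooth curve, there are formal coordinates $(Q_i-1\,|\,\eta_j)$ over $W(k)$ with $\Phi^*Q_i=Q_i^p$ and $\Phi^*\eta_j=\sqrt p\,\eta_j$.
\end{itemize}
\end{intthm}

\begin{intthm}
Suppose that $g\geq2$ and $(g,r)\neq(2,0)$. Over each connected component of $\fM_k$ there is a connected component of $N_k$ on which \eqref{eE} does not split modulo $p$, even over a dense open substack. In particular, no dense open substack of $\fN$ has a projection compatible with Frobenius.
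\end{intthm}

\subsection*{0.4}
Theorem B answers the question of \S\,0.1 on the ordinary locus: the first obstruction refines to a class in $H^1_{\text{\'et}}(N,\mathcal{H}om(\UU,\bigwedge^2\VV))$, and no higher datum is needed. Theorem C does not follow from the non-projectedness theorems quoted above. Their obstruction vanishes on every affine chart, whereas ours survives at the generic point. We make no assertion outside the ordinary locus.

The renormalized Frobenius pull-back, the plan of the proof of Theorem A, and the passage from Frobenius liftings to coordinates are adapted from \cite{Mo}. With the odd variables set to zero, our construction becomes Mochizuki's, on the locus where his square Hasse invariant has a square root in a power of the log canonical bundle. Descriptions of that invariant by the Cartier operator are due to I. Bouw and S. Wewers \cite{BW} and to Y. Hoshi \cite{Ho}. For superopers over $\mathbb{C}$, see \cite{Ze}. For a different connection between odd variables and Frobenius, see \cite{SS}.

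\subsection*{0.5}
In \S\,1 we construct the ordinary locus. In \S\,2 we define the renormalized Frobenius pull-back of a superoper and compute its variation. Theorem A is proved in \S\,3, and Theorem B in \S\,4. In \S\,5 we prove Theorem C. The idea is that the vector field which moves the fermionic gluing parameter at a Ramond node has nonzero square. This turns a splitting of \eqref{eE} into a rational solution of an Artin--Schreier equation, which we show does not exist.

\section{Ordinary spin curves}

In this section we recall what we need from \cite{Wak} and prove Theorem A (i). Put $m=\frac{p-1}{2}$. Formal superschemes are $p$-adic, noetherian and flat over $\ZZ_p$, and carry fs log structures. All morphisms, differentials and vector fields are logarithmic. The subscripts $b$ and $f$ denote even and odd parts. We write $F$ for the absolute Frobenius, and $C^{(p)}$, $L^{(p)}$, $h^{(p)}$ for Frobenius twists.

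\subsection{Log twisted SUSY curves}
We use the following facts (cf.\ \cite{Wak}, Theorem A, Corollary 3.4.4, Propositions 3.5.1, 4.3.2 and 4.4.1, and \S\,5.4).
\begin{itemize}
\item[(W1)] $\fM$ is a proper Deligne--Mumford superstack of dimension $3g-3+r\,|\,2g-2+\frac r2$. \'Etale locally, it is the product of an odd affine space and a smooth formal scheme with a normal crossing divisor. Its reduced stack $M$ classifies pairs $(C,L)$, where $C$ is a stable pointed twisted curve with stabilizer $\mu_2$ at each node, and $L^{2}\cong\Omega_C$. Over a purely even base, the SUSY curve is $(C,\cO_C\oplus L)$.
\item[(W2)] A log twisted SUSY curve $X/S$ is log smooth. \'Etale locally it has \emph{superconformal coordinates} $(z|\theta)$. This means that $\dlog z,d\theta$ is a basis of $\Omega_{X/S}$, with dual basis $\partial,\partial_\theta$, and that the distribution $\cD$ is generated by $D=\partial_\theta+\theta\partial$. Thus $\cD$ is the kernel of $\varpi=\dlog z+\theta\,d\theta$. Over an even base, $\theta$ is a generator of $L$ with $\theta^{\otimes2}=\dlog z$.
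\item[(W3)] The sheaf $\cA$ of vertical vector fields preserving $\cD$ is isomorphic to $\cD^{2}\cong\cT_{X/S}/\cD$. If $S$ is affine and \'etale over $\fM$, then the Kodaira--Spencer map $\KS:\cT_S\to H^1(X,\cA)$ is an isomorphism, compatibly with base change.
\end{itemize}
Over an even base, restriction to $C$ identifies $\cA$ with $\cT_{X/S}|_C=L^{-2}\oplus L^{-1}$. Since $L$ has positive degree on each component, $H^0(C,L^{-j})=0$ for $j>0$, also with coefficients in any module over the base. Hence $H^1(C,L^{-j})$ is locally free and commutes with base change. A node is \emph{Neveu--Schwarz} (NS) if $\mu_2$ acts nontrivially on the fiber of $L$, and \emph{Ramond} otherwise.

\subsection{Hasse sections}
Let $(C,L)$ be a spin curve over an $\FF_p$-scheme, and let $\Car$ be the relative Cartier operator. The kernel of $\Car$ consists of the locally exact forms, and the kernel of $d$ on $\cO_C$ is $\cO_{C^{(p)}}$ (cf.\ \cite{Kato}, Theorem 4.12).

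\begin{defi}
A \emph{Hasse section} is a section $h\in H^0(C,L^{p-1})$ such that $\Car(h^{p-2})=h^{(p)}$, and whose divisor $\Sigma$ is finite \'etale over the base and disjoint from the nodes and marked points. We call $(C,L,h)$ \emph{ordinary} if the maps
\[
\HW_j:F^*H^1(C,L^{-j})\to H^1(C,L^{-j})\qquad(j=1,2)
\]
induced by $y\mapsto h^jy^p$ are isomorphisms.
\end{defi}

Write $h=h_z(\dlog z)^m$. The equation for $h$ says that $\Car$ kills $(h_z^{-2}-1)\dlog z$. Equivalently, the equation
\begin{equation}\label{eH}
1+\partial y=h_z^{-2}
\end{equation}
has local solutions $y\in h_z^{-1}\cO_C$. In particular, $h_z^2=1$ at the nodes. For such a solution, $h_zy$ is a unit along $\Sigma$.

\begin{prop}\label{petale}
The stack $N$ of ordinary triples is \'etale over $M_{\FF_p}$.
\end{prop}
\begin{proof}
Consider the vector bundle with fibers $H^0(C,L^{p-1})$. In an open substack of its total space, $N$ is cut out by as many equations as the rank. By the Jacobian criterion, it suffices to show that $h_1\mapsto\Car(h^{p-3}h_1)$ is injective on geometric fibers.

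Let $h_1$ be in the kernel. Then $h_1h^{-3}$ has local primitives in $F^*L^{-2}\otimes\cO(2\Sigma)$ for the canonical connection. A horizontal section with poles of order less than $p$ is regular, so these primitives form a torsor under $(L^{(p)})^{-2}$. Multiplication by $h^2$ identifies $F^*L^{-2}\otimes\cO(2\Sigma)$ with $L^{-2}$, so the class of this torsor is killed by $\HW_2$. Hence there is a global primitive. It lies in $H^0(C,L^{-2})=0$, and thus $h_1=0$.
\end{proof}

By the invariance of the \'etale site (cf.\ \cite{Wak}, Proposition 1.2.5), $N$ lifts uniquely to a formal superstack $\fN$ \'etale over $\fM$.

\subsection{Totally degenerate curves}\label{sgraph}
Put $n=g-1+\frac r2$. Take trivalent vertices $w_1,\dots,w_n$ (white) and $b_1,\dots,b_n$ (black). Join $w_i$ to $b_i$ by an edge labelled NS. Join $b_i$ to $w_{i+1}$ for $i<n$, and then join $g$ further pairs of half-edges of opposite colors. Label all these edges Ramond. We obtain a connected bipartite graph of genus $g$ with $r$ legs, in which each vertex meets exactly one NS edge.

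Let $C$ be the twisted curve over $k$ with this dual graph and rational components. On each component, $\Omega_C$ has a square root twisted exactly at the NS node. Gluing these gives spin structures $L$ of the prescribed type.

\begin{prop}\label{pdense}
Each such $(C,L)$ has an ordinary Hasse section, and each connected component of $M_k$ contains such a pair. Hence $N$ has dense image in $M_{\FF_p}$.
\end{prop}
\begin{proof}
On the $\lambda$-line marked at $0,1,\infty$, put
\[
\alpha=\frac{d\lambda}{\lambda(\lambda-1)},\qquad E=\sum_{i=0}^m\binom mi^2\lambda^i .
\]
The classical Hasse polynomial $E$ satisfies $(\lambda(\lambda-1)E')'+\frac14E=0$, has simple zeros, and has $E(0)=1$, $E(1)=(-1)^m$. By the differential equation, $E^{-2}\alpha$ has no residue at the zeros of $E$. So $E^{-2}\alpha-\alpha$ has only double poles without residue, and is exact. Thus $\pm E\alpha^m$ are Hasse sections.

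At each of the three special points, $E\alpha^m$ has leading term $(-\dlog x)^m$ in a local parameter $x$. These sections therefore glue on $C$ if we take the sign $1$ on white components and $(-1)^m$ on black ones.

On each component, the direct images of $L^{-1}$ and $L^{-2}$ on the coarse line are both $\cO(-1)$. By the normalization sequence, $H^1(C,L^{-j})$ is the sum of the $\mu_2$-invariants of the fibers of $L^{-j}$ at the nodes. Since $h$ does not vanish there, $\HW_j$ is bijective.

As $M$ is smooth and proper over $\ZZ_p$, the components of $M_k$ correspond to those over $\mathbb{C}$. If $r>0$, there is only one, because moving a marked point around loops permutes the square roots of $\Omega_C$ transitively. If $r=0$, there are two, distinguished by the parity of $h^0(C,L)$ (cf.\ \cite{Co}). In this case the Ramond edges form disjoint cycles. The direct image of $L$ on each coarse line is trivial, and its monodromy around a cycle is $\pm1$. The cycle contributes $1$ or $0$ to $h^0$ accordingly. Changing one gluing sign thus changes the parity.
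\end{proof}

\section{Frobenius liftings and superopers}

In this section we define the renormalized Frobenius pull-back and determine how it depends on its two inputs.

\subsection{Frobenius liftings}
Put $\pi=\sqrt p$. For a $p$-torsion-free superalgebra $A$ and a graded ideal $\fa$, put
\[
A^\flat=A_b\oplus\pi A_f\subseteq A[\pi],\qquad I(\fa)=p\fa_b\oplus\pi\fa_f .
\]
Then $I(\fa)$ is an ideal of $A^\flat$, and $I(\fa)I(\mathfrak b)\subseteq I(\fa\mathfrak b)$. The map $a_b+a_f\mapsto a_b^p$ is a ring homomorphism $A\to A^\flat/I(A)=A_b/p$. Together with the $p$-th power map on the log structure, we call it the Frobenius. For $T=\mathrm{Spf}\,R$, put $T^\flat=\mathrm{Spf}\,R^\flat$.

\begin{defi}\label{dFrob}
A \emph{Frobenius lifting} of $\iota:T\to S$ is a morphism $\Psi:T^\flat\to S$ which, modulo $I(R)$, is the composite of the Frobenius and $\iota$. If $\iota=\mathrm{id}_S$, we speak of a Frobenius lifting \emph{on} $S$. Two liftings are \emph{congruent modulo $\fa$} if they agree modulo $I(\fa)$.
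\end{defi}

Frobenius liftings extend uniquely along \'etale morphisms, so the definition makes sense on Deligne--Mumford superstacks. Suppose that $S$ is log smooth and that $\dlog q_i,d\eta_j$ is a basis of $\Omega_S$. Then a lifting $\Psi$ exists, and all others are given uniquely by
\begin{equation}\label{ecoord}
\Psi'^*q_i=\Psi^*q_i\cdot e^{pa_i},\qquad\Psi'^*\eta_j=\Psi^*\eta_j+\pi\xi_j\qquad(a_i\in R_b,\ \xi_j\in R_f).
\end{equation}
Congruence modulo $\fa$ means that $a_i,\xi_j\in\fa$. The same holds relative to a base.

Let $\Phi$ be a Frobenius lifting on $S$. We write $\varphi=\Phi^*$ on even functions, $\varphi_1=\Phi^*/\pi$ on odd functions and odd $1$-forms, and $\varphi_2=\Phi^*/p$ on even $1$-forms. These operators are defined over $\ZZ_p$. We call $\Phi$ \emph{ordinary} if the forms $\varphi_2(\dlog q_i)$, $\varphi_1(d\eta_j)$ again form a basis.

\subsection{Superopers}
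Let $G$ be the identity component of $\mathrm{OSp}(1|2)$. It acts by $3\times3$ matrices on the homogeneous coordinates $(1:\vartheta:y)$ of $\mathbb{P}^{1|1}$, and preserves the kernel of $dy+\vartheta\,d\vartheta$. Near infinity we use the coordinates $(s|\varsigma)=(-1/y\,|\,\vartheta/y)$. The stabilizer $B$ of the origin is the upper triangular subgroup. The group $G$ contains
\[
\mu(a)=\begin{pmatrix}a&0&0\\0&1&0\\0&0&a^{-1}\end{pmatrix},\qquad
\nu(a|\xi)=\begin{pmatrix}1&0&0\\\xi&1&0\\a&-\xi&1\end{pmatrix}.
\]
The cocharacter $\mu$ grades the Lie superalgebra as $\bigoplus_{j=-2}^2\fg_j$, where $\fg_j$ has rank one and parity $j$.

Let $P$ be a $G$-bundle on $X$ with a flat connection relative to $S$. An \emph{oper section} is a section $\sigma$ of the associated $\mathbb{P}^{1|1}$-bundle whose covariant derivative is an isomorphism matching the two distributions. A \emph{superoper} is a flat $G$-bundle with an oper section.

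\begin{lemma}\label{loper}
Given superconformal coordinates, a superoper has a unique frame in which $\sigma$ is the origin, the connection form is
\[
\Theta=\begin{pmatrix}0&*&*\\d\theta&0&*\\\varpi&-d\theta&0\end{pmatrix},
\]
and $\Theta(D)$ has no component in $\fg_1$. The transition matrices between these \emph{normal frames} do not depend on the superoper. Over an affine base, superopers form a nonempty torsor under $H^0(X,\cD^{-3})_b$.
\end{lemma}
\begin{proof}
This is the Drinfeld--Sokolov normal form (cf.\ \cite{Ze}), and the usual proof works over $\ZZ[\frac12]$. A flat connection is the same as an arbitrary operator $\nabla_D$, with $\nabla_\partial=\nabla_D^2$. In a frame adapted to $\sigma$, the matrix $\Theta(D)$ has zero component in $\fg_{-2}$ and invertible component in $\fg_{-1}$. We normalize the latter by $\mu$. The bracket $\fg_{-1}\otimes\fg_j\to\fg_{j-1}$ is bijective for $j=1,2$, so a unique unipotent gauge transformation removes the components in $\fg_0$ and $\fg_1$.

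The component in $\fg_2$ is arbitrary. Since $\fg_2$ is $B$-stable, this component does not affect the transition matrices. Thus local superopers form a torsor under the even part of $\cD^{-1}\otimes\cD^{-2}$. On a geometric fiber this bundle is $L^3\oplus L^4$, whose $H^1$ vanishes by duality. So the torsor is trivial.
\end{proof}

\subsection{The renormalized Frobenius pull-back}\label{sren}
Let $P$ be a superoper on $X/S$, and let $\Psi$ be a Frobenius lifting of $\iota:T=\mathrm{Spf}\,R\to S$. Put $\fm=(p,R_f)\subseteq R$. Cover $X$ by affine \'etale charts with superconformal coordinates $(z_i|\theta_i)$, and let $b_{ij}\in B$ be the transition matrices of the normal frames. We write $A$ for the ring of the pull-back to $T$ of a chart, or of an overlap. Each chart has a unique Frobenius lifting $f_i$ over $\Psi$ with
\[
f_i^*z_i=z_i^p,\qquad f_i^*\theta_i=0 .
\]
This lifting maps all odd functions into $\pi\fm A$.

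Let $f$ be any lifting over $\Psi$, with $f^*z_i=z_i^pe^{pa}$ and $f^*\theta_i=\pi\xi$. Parallel transport from $f^*P$ to $f_i^*P$ is given by Taylor's formula (cf.\ \cite{Kato}, \S\,6):
\[
\tau(f_i,f)=\sum_{l\geq0}\frac{(pa)^l}{l!}\bigl(f_i^*M_l+\pi\xi\,f_i^*M_l'\bigr)\in G(A^\flat).
\]
Here $M_l$ and $M'_l$ are the matrices of $\nabla_\partial^l$ and $\nabla_{\partial_\theta}\nabla_\partial^l$. The series converges because $p$ is odd. As usual, transport is horizontal, transitive, and independent of coordinates.

Let $c$ denote conjugation by $\mu(\pi)$. It multiplies the $(i,j)$-entry of a matrix by $\pi^{j-i}$. Hence:
\begin{itemize}
\item[$(*)$] If an even matrix $Y$ has entries in $I(\fa A)$, then $c(Y)$ has entries in $\fa A$. If $Y$ is also upper triangular, then $c(Y)$ has entries in $p\fa A$.
\end{itemize}
By Lemma \ref{loper}, we may write
\begin{equation}\label{etau}
\tau(f_i,f)=\nu(pa|\pi\xi)+\tau_1+\tau_2 .
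\end{equation}
Here $\tau_1$ is the upper triangular part of $pa\,f_i^*M_1+\pi\xi\,f_i^*M_0'$. The matrix $\tau_2$ is the sum of the terms of degree at least two in $(a,\xi)$, whose scalar coefficients lie in $pI(A)$. By $(*)$, we have $c(\tau(f_i,f))\in G(A)$ and
\begin{equation}\label{emodp}
c(\tau(f_i,f))\equiv\nu(a|\xi)\pmod p .
\end{equation}
Also, $c$ maps $B(A^\flat)$ into $B(A)$, and the image is diagonal modulo $p$.

\begin{defi}
The \emph{renormalized Frobenius pull-back} $\FF_\Psi^*P$ is the flat $G$-bundle on $X_T$ with transition matrices $g_{ij}=c(\tau(f_i,f_j)\cdot f_j^*b_{ij})$ and connection forms $c(f_i^*\Theta)=c(pf_i^*M_1)\dlog z_i$.
\end{defi}

Modulo $p$, the matrices $g_{ij}$ preserve the affine chart $(y|\vartheta)$, and the connection form is $\dlog z_i$ times the translation $\partial_y$. So, modulo $p$, the covariant derivative of a section has components
\begin{equation}\label{ecov}
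(dy+\dlog z\,|\,d\vartheta),\qquad\text{or}\qquad(ds+s^2\dlog z\,|\,d\varsigma+s\varsigma\dlog z).
\end{equation}

\begin{lemma}\label{lvar}\leavevmode
\begin{itemize}
\item[(i)] If $P'\equiv P$ modulo $p^n$, where $n\geq0$, then the transition matrices and connection forms of $\FF^*_\Psi P'$ and $\FF_\Psi^*P$ agree modulo $p^{n+1}$.
\item[(ii)] Let $\sigma_f$ be the image of the origin under $c(\tau(f_i,f))$. Then $f\mapsto\sigma_f$ is a bijection from local Frobenius liftings over $\Psi$ to local sections lying in the affine chart. We have $\sigma_f\equiv(a|\xi)$ modulo $p$.
\item[(iii)] Suppose that $S$ is \'etale over $\fM$, and that $\fa=R$ or $\fa\subseteq\fm$. Let $\Psi'\equiv\Psi$ modulo $\fa$, and let $v\in(F^*\cT_S\otimes\fa/\fm\fa)_b$ be given by $(a_i,\xi_j)$ in \eqref{ecoord}. Then the connection forms of $\FF^*_{\Psi'}P$ and $\FF^*_\Psi P$ agree modulo $p\fa$, and
\[
g'_{ij}\equiv\nu(\epsilon_{ij}|\chi_{ij})\,g_{ij}\pmod{\fm\fa},
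\]
where $(\epsilon_{ij}|\chi_{ij})$ is the value on $v$ of the Frobenius pull-back of a Kodaira--Spencer cocycle with values in $L^{-2}\oplus L^{-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The matrices $b_{ij}$ do not change. The matrices $\tau_1$ and $pf_i^*M_1$ change by upper triangular matrices with entries in $p^nI(A)$, and $\tau_2$ changes by a matrix with entries in $p^{n+1}I(A)$. Now apply $(*)$.

For (ii) and (iii), suppose that $a,\xi$ change by elements of $\fa A$, and that $f_i$ changes by a congruence modulo $\fa$. In \eqref{etau}, the change of $\tau_1$ is upper triangular with entries in $I(\fa A)$, and the change of $\tau_2$ has entries in $pI(\fa A)$. Therefore
\begin{equation}\label{evar}
c(\tau')-c(\tau)\equiv\nu(a'|\xi')-\nu(a|\xi)\pmod{p\fa}.
\end{equation}
Assertion (ii) follows from \eqref{emodp} and \eqref{evar}, with $\fa=(p^n)$, by successive approximation. The section $\sigma_f$ does not depend on $i$, since $c(f^*b_{ij})\in B$.

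For (iii), take $f=f_j$, so that $\xi\in\fm A$. By $(*)$, the matrices $c(f_j^*b_{ij})$ and $c(pf_i^*M_1)$ are unchanged modulo $p\fa$. By \eqref{emodp} and \eqref{evar},
\[
g'_{ij}g_{ij}^{-1}\equiv\nu(a'-a\,|\,\xi'-\xi)\pmod{\fm\fa}.
\]
The difference $f_j'-f_j$ is a derivation with values in the square-zero ideal $I(\fa A)/I(\fm\fa A)\cong\fa A/\fm\fa A$. Through $f_j$, an odd function acts on this ideal by zero, and an even function acts by its $p$-th power. The derivation kills $\dlog z_j$ and $d\theta_j$, and restricts to $v$ on the base. Hence it equals $(F^*\ell_j)(v)$, where $\ell_j:\cT_S\to\cT_X|_C$ is the lift defined by the coordinates $(z_j|\theta_j)$. Its values on $\dlog z_i$ and $d\theta_i$ are $a'-a$ and $\xi'-\xi$. These are the components of $F^*(\ell_j-\ell_i)(v)$, and $\ell_j-\ell_i$ is a Kodaira--Spencer cocycle.
\end{proof}

\section{The canonical Frobenius lifting}

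In this section we complete the proof of Theorem A. Let $S$ be affine and \'etale over $\fN$, with a basis of $\Omega_S$ as in \eqref{ecoord}. Let $X/S$ be the universal curve. We keep the notation of \S\,\ref{sren}.

\subsection{Oper sections of type $h$}
Modulo $\fm$, the curve $X_T$ is given by an ordinary triple $(C,L,h)$. If $\theta_i=u\theta_j$ on it, then $g_{ij}$ acts modulo $\fm$ by $(y|\vartheta)\mapsto(u^{2p}y+a\,|\,u^p\vartheta)$. So the following condition does not depend on the chart.

\begin{defi}\label{dinv}
An oper section of $\FF_\Psi^*P$ is \emph{of type $h$} if, modulo $\fm$ and away from $\Sigma$, it lies in the affine chart and has $\vartheta=\theta/h_z$.

Let $\phi$ be a Frobenius lifting on $T$. A superoper $Q$ on $X_T$ is \emph{$\phi$-invariant} if there is a horizontal isomorphism $Q\cong\FF^*_\phi Q$ which takes the oper section of $Q$ to a section of type $h$.
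\end{defi}

\begin{prop}\label{pkey}
For each superoper $P$ on $X/S$, there is a Frobenius lifting $\Psi$ of $\iota$ such that $\FF^*_\Psi P$ has an oper section $\sigma$ of type $h$. For each $n\geq1$, the pair $(\Psi,\sigma)$ modulo $p^n$ is the only solution of the same problem modulo $p^n$.
\end{prop}
\begin{proof}
First we solve the problem modulo $\fm$. By \eqref{ecov}, a section $(y\,|\,\theta/h_z)$ away from $\Sigma$ is an oper section exactly when $\dlog z+dy+h_z^{-2}\theta\,d\theta$ is a multiple of $\varpi$. This is equation \eqref{eH}. In the other chart the section is $(-1/y\,|\,\theta/(h_zy))$. It extends to an oper section across $\Sigma$ exactly when $h_zy$ is a unit along $\Sigma$.

Thus the local sections of type $h$ are the solutions $y\in h_z^{-1}\cO_C$ of \eqref{eH}. They form a torsor under $(L^{(p)})^{-2}$, whose class lies in $F^*H^1(C,L^{-2})$. By Lemma \ref{lvar} (iii) with $\fa=R$, changing $\Psi$ by $v$ changes this class by $\pm(F^*\KS)(v)$. By (W3), the class vanishes for exactly one $\Psi$ modulo $\fm$. The section is then unique, since $H^0((L^{(p)})^{-2})=0$.

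Next let $\fm\fa\subseteq\fa'\subseteq\fa\subseteq\fm$, and suppose that $(\Psi,\sigma)$ is a solution modulo $\fa$. The local lifts of $\sigma$ modulo $\fa'$, as mere sections, form a torsor under $(\cT_{X/S}\otimes\fa/\fa')_b$. Moving a lift by $\xi D$ changes the $\fg_{-2}$-component of $\Theta(D)$ in an adapted frame by a unit times $2\xi$. Hence each orbit of $(\cD\otimes\fa/\fa')_b$ contains exactly one oper section. The obstruction to lifting $\sigma$ as an oper section therefore lies in
\[
H^1\bigl((\cT_{X/S}/\cD)\otimes\fa/\fa'\bigr)_b=\bigl(H^1(C,L^{-2}\oplus L^{-1})\otimes\fa/\fa'\bigr)_b .
\]
A lift is unique if it exists, since the corresponding $H^0$ vanishes.

Now change $\Psi$ by $v\in(F^*\cT_S\otimes\fa/\fa')_b$. The gluing changes by the vector fields $(\epsilon_{ij}-\chi_{ij}\vartheta)\partial_y+\chi_{ij}\partial_\vartheta$ of Lemma \ref{lvar} (iii). On these, the form $dy+\vartheta\,d\vartheta$ takes the values $\epsilon_{ij}+2\vartheta\chi_{ij}$. Modulo $\fm$, we have $\vartheta=\theta/h_z$ along $\sigma$, and this form pulls back under $\nabla\sigma$ to $h_z^{-2}\varpi$. Up to sign, the obstruction cocycle thus changes by
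\[
(h_z^2\epsilon_{ij}+2h_z\theta\chi_{ij})\,\partial\mod\cD .
\]
We have computed this away from $\Sigma$. It holds everywhere, because $\Sigma$ is a relative Cartier divisor. So the obstruction changes by $\pm(\HW_2\oplus2\HW_1)(F^*\KS)(v)$. This map is bijective, and hence exactly one choice of $\Psi$ modulo $\fa'$ kills the obstruction.

The proposition follows by induction along the ideals $\fm^l+(p^n)$, and passage to the limit.
\end{proof}

\subsection{The Frobenius lifting on the curve}\label{scurve}
Suppose that $\Phi$ is a Frobenius lifting on $S$ and that $P$ is $\Phi$-invariant. Let $X^{\mathrm{ord}}$ be the complement of $\Sigma$. On $X^{\mathrm{ord}}$, the oper section $\sigma=(y|\vartheta)$ of $\FF_\Phi^*P$ lies in the affine chart. By Lemma \ref{lvar} (ii), it corresponds to a Frobenius lifting $\Phi_X$ on $X^{\mathrm{ord}}$ over $\Phi$. For this lifting,
\begin{equation}\label{ePhiX}
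\varphi_2(\dlog z)\equiv\dlog z+dy,\qquad\varphi_1(\theta)\equiv\vartheta\pmod p,
\end{equation}
where the differentials are absolute.

In a frame adapted to $\sigma$, the connection form is $c(\Phi_X^*\Theta)$, whose lower left entry is $\Phi_X^*\varpi/p$. Since $\sigma$ is an oper section, this relative form is a unit multiple of $\varpi$. In this sense $\Phi_X$ is \emph{superconformal}.

Let $S_0$ be the reduced special fiber of $S$. Write $\Omega^{(2)}$ and $\Omega^{(1)}$ for the even and odd parts of $\Omega_S|_{S_0}$. By (W3) and duality, $\Omega^{(j)}=H^0(C,L^j\otimes K_C)$, where $K_C$ is the dualizing sheaf.

\begin{prop}\label{pord}
The liftings $\Phi$ and $\Phi_X$ are ordinary. A section $\zeta$ of $\Omega^{(j)}$ is fixed by $\varphi_j$ if and only if $\Car(h^j\zeta)=\zeta^{(p)}$. This remains true after any base change of $S_0$.
\end{prop}
\begin{proof}
The even and odd parts of $\Omega_X|_C$ are extensions
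\[
0\to\Omega^{(j)}\otimes\cO_C\to\mathcal{E}_j\to L^j\to0\qquad(j=2,1).
\]
Their classes $\kappa_j\in H^1(C,L^{-j})\otimes\Omega^{(j)}$ are the Kodaira--Spencer isomorphisms. Away from $\Sigma$, the operator $\varphi_j$ gives a map of extensions $F^*\mathcal{E}_j\to\mathcal{E}_j$. By \eqref{eH} and \eqref{ePhiX}, it induces $h^{-j}:F^*L^j\to L^j$.

Near $\Sigma$ we have $y=-1/s$ and $\vartheta=-\varsigma/s$, where $s,\varsigma$ are regular and $s|_C$ is an equation of $\Sigma$. Hence $h_z^2\,dy|_C$ and $h_z\,d\vartheta|_C$ are regular. Our map of extensions therefore becomes regular on all of $C$ once $F^*\mathcal{E}_j$ is pulled back along $h^j:L^j\to F^*L^j$. This proves
\[
(\HW_j\otimes\varphi_j)(F^*\kappa_j)=\kappa_j .
\]
So the linearization of $\varphi_j$ on $\Omega^{(j)}$ is the inverse of the transpose of $\HW_j$. That transpose is $\zeta\mapsto\Car(h^j\zeta)$. All the assertions follow, using Nakayama's lemma for ordinariness.
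\end{proof}

\subsection{The proof of Theorem A}
Assertion (i) is contained in Propositions \ref{petale} and \ref{pdense}.

For (ii), take $T=S$. To a superoper $P$, Proposition \ref{pkey} attaches a Frobenius lifting $\Phi_P$ on $S$ and a new superoper $\mathcal{S}(P)=(\FF^*_{\Phi_P}P,\sigma)$. Suppose that $P\equiv P'$ modulo $p^n$, with $n\geq0$. By Lemma \ref{lvar} (i) and the uniqueness in Proposition \ref{pkey}, we get $\Phi_P\equiv\Phi_{P'}$ and $\mathcal{S}(P)\equiv\mathcal{S}(P')$ modulo $p^{n+1}$. The set of superopers is nonempty and $p$-adically complete by Lemma \ref{loper}. So $\mathcal{S}$ has exactly one fixed point, which gives the unique invariant pair on $S$. By uniqueness, these pairs are compatible with \'etale base change and descend to $\fN$.

For (iii), we may work locally. We have $\FF^*_\phi(\iota^*P)=\FF^*_{\iota\phi}P$ and $\iota^*\FF^*_\Phi P=\FF^*_{\Phi\iota^\flat}P$. Hence $\iota^*P$ is $\phi$-invariant if $\iota\phi=\Phi\iota^\flat$. Conversely, let $Q$ be $\phi$-invariant, and suppose that $Q\equiv\iota^*P$ modulo $p^n$. By Lemma \ref{lvar} (i), the bundle $\FF^*_{\iota\phi}P$ modulo $p^{n+1}$ has a section of type $h$, and the resulting superoper is $Q$. Proposition \ref{pkey} gives $\iota\phi\equiv\Phi\iota^\flat$ and $Q\equiv\iota^*P$ modulo $p^{n+1}$. Induction from $n=0$ proves (iii).

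Assertion (iv) was proved in \S\,\ref{scurve}. \qed

\section{Reconstruction from bosonic data}

In this section, $S$ is \'etale over $\fN$, and we use only that $\Phi$ is ordinary. Let $J$ be the ideal generated by the odd functions. It defines $S_t$, and $\cF=J/J^2$. We work modulo $p^n$ in the \'etale topology. All constructions are compatible as $n$ varies.

\subsection{Frobenius invariant forms}
We use the following result of N. Katz (cf.\ \cite{Katz}, Proposition 4.1.1). Suppose that a vector bundle on $S_t$ modulo $p^n$ has a $\varphi$-linear endomorphism with invertible linearization. Then its fixed sections form a locally free $\ZZ/p^n$-sheaf, whose tensor product with $\cO_{S_t}$ is the bundle.

Let $\VV$ be the sheaf of odd functions on $S$ fixed by $\varphi_1$. Let $\WW$ be the sheaf of even $1$-forms on $S$ fixed by $\varphi_2$, and let $\EE\subseteq\WW$ be the subsheaf of closed forms. Let $\UU$ be the sheaf of $1$-forms on $S_t$ fixed by $\varphi_2$.

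\begin{prop}
We have $\VV\otimes\cO_{S_t}=\cF$ and $\UU\otimes\cO_{S_t}=\Omega_{S_t}$. The maps $\eta\wedge\eta'\mapsto d(\eta\eta')$ and $\omega\mapsto\omega|_{S_t}$ give an exact sequence \eqref{eE}.
\end{prop}
\begin{proof}
For odd $\eta,\eta'$ we have $\varphi(\eta\eta')=p\,\varphi_1(\eta)\varphi_1(\eta')$. So $\varphi_1$ is nilpotent on $(J^2)_f$, and $\varphi_2$ is nilpotent on $(J^2\Omega_S)_b$. Hence $\VV$ and $\WW$ map isomorphically to the fixed sections of $\cF$ and of $(\Omega_S/J^2\Omega_S)_b$. The latter bundle is an extension of $\Omega_{S_t}$ by $\cF\otimes\cF$. Katz's result gives the first assertion and an exact sequence
\[
0\to\VV\otimes\VV\to\WW\to\UU\to0,\qquad\eta\otimes\eta'\mapsto\eta\,d\eta' .
\]

Choose a basis $\eta_j$ of $\VV$, and lifts $\omega_i\in\WW$ of a basis of $\UU$. Then $\omega_i,d\eta_j$ is a basis of $\Omega_S$. For $\omega\in\WW$, expand $d\omega$ in the induced basis of $2$-forms:
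\[
d\omega=\sum_{i<l}a_{il}\,\omega_i\omega_l+\sum_{i,j}\xi_{ij}\,\omega_i\,d\eta_j+\sum_{j\leq l}c_{jl}\,d\eta_j\,d\eta_l .
\]
This form is fixed by $\Phi^*/p$. Therefore $a_{il}=p\varphi(a_{il})$, $\xi_{ij}=p\varphi_1(\xi_{ij})$ and $c_{jl}=\varphi(c_{jl})$. The first two equations give $a_{il}=\xi_{ij}=0$. Since $\varphi$ is nilpotent on $J_b$, the third gives $c_{jl}\in\ZZ/p^n$.

Thus $\omega-\sum c_{jl}\eta_j\,d\eta_l$ is closed, and $\EE\to\UU$ is surjective. Its kernel is the kernel of $\VV\otimes\VV\to\mathrm{Sym}^2\VV$, which is $\bigwedge^2\VV$.
\end{proof}

\subsection{The proof of Theorem B}
Choose a local splitting of \eqref{eE}. We may then take the forms $\omega_i$ above in its image, so they are closed. The vector fields $\partial_i,\partial_{\eta_j}$ dual to the closed forms $\omega_i,d\eta_j$ supercommute. Let $e$ be the rank of $\VV$. The automorphisms $\prod_j(1+\varepsilon_j\partial_{\eta_j})$, for odd parameters $\varepsilon_j$, define an action of $\mathbb{G}_a^{0|e}$ on the log superscheme $S$.

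The action map $\mathbb{G}_a^{0|e}\times S_t\to S$ is strict, and it is an isomorphism on the graded pieces for $J$. Hence it gives an isomorphism
\begin{equation}\label{esplit}
S\cong(S_t,{\textstyle\bigwedge^\bullet}\cF),
\end{equation}
which depends only on the splitting. Let $\rho:S\to S_t$ be the resulting projection. A function, or a section of the log structure, comes from $S_t$ exactly when its differential, or logarithmic differential, lies in the span of the $\omega_i$. This span is stable under $\Phi^*$, so $\rho$ is compatible with Frobenius. The form $\rho^*(\omega_i|_{S_t})-\omega_i$ lies both in this span and in $\bigwedge^2\VV$, so it is zero.

Conversely, a projection compatible with Frobenius splits \eqref{eE} by pull-back, and the above characterization recovers the projection from this splitting. Passing to the limit over $n$ proves (iii).

The Donagi--Witten extension is
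\[
0\to{\textstyle\bigwedge^2}\cF\to\Omega_{S_b}|_{S_t}\to\Omega_{S_t}\to0,
\]
where $S_b$ has structure sheaf $(\cO_S)_b$ (cf.\ \cite{DW1}, \cite{DW2}). Its middle term embeds in $(\Omega_S/J^2\Omega_S)_b$. By \eqref{esplit}, the image has basis $\omega_i$, $d(\eta_j\eta_l)$ with $j<l$. So it equals $\EE\otimes\cO_{S_t}$, which proves (i).

A second splitting replaces $\omega_i$ by $\omega_i+db_i$, where $b=(b_i)\in\mathcal{H}om(\UU,\bigwedge^2\VV)$. Define $\exp(\sum b_i\partial_i)$ as the product of the commuting automorphisms $1+\beta\partial_i$, where $\beta$ runs over the monomials of $b_i$ in the $\eta_j$. This is the exponential series formed with the canonical divided powers of the exterior algebra, so it is independent of the bases. It fixes $S_t$ and each $\eta_j$. By Cartan's formula, it pulls $\omega_i$ back to $\omega_i+db_i$. Hence it carries one isomorphism \eqref{esplit} to the other. This proves (ii).

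For (iv), all the lisse sheaves are constant on the completed strict local ring. So we may choose $\eta_j$, $\omega_i$ and $\rho$ there, over $W(k)$. Let $\Lambda_i$ be the primitive of $\omega_i|_{S_t}$ over $W(k)[\frac1p]$ which vanishes at the unique $W(k)$-point compatible with Frobenius. Then $\varphi(\Lambda_i)=p\Lambda_i$. By Dwork's lemma, $\exp\Lambda_i$ is integral, as in \cite{Mo}, Ch.\,III, \S\,1. Take $Q_i=\rho^*\exp\Lambda_i$. \qed

\section{Non-splitness of the canonical extension}

In this final section we prove Theorem C, by restricting \eqref{eE} to a one-dimensional boundary stratum. The sheaves $\UU$, $\VV$, $\EE$ are now taken modulo $p$.

\subsection{Frobenius pull-back of odd vector fields}
Let $S$ be as in \S\,3. The differential of an ordinary Frobenius lifting is invertible after inverting $p$, so vector fields can be pulled back. For an odd vector field $v$ on $S$ or on $X^{\mathrm{ord}}$, let $v^\dagger$ be $\pi$ times its pull-back. It is characterized by
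\begin{equation}\label{edag}
\langle v^\dagger,\varphi_2\omega\rangle=\varphi_1\langle v,\omega\rangle,\qquad
\langle v^\dagger,\varphi_1\psi\rangle=\varphi\langle v,\psi\rangle
\end{equation}
for even forms $\omega$ and odd forms $\psi$. In particular, it is integral. For even $a$ we have $(av)^\dagger=\varphi(a)v^\dagger$. So the operation makes sense modulo any ideal generated by $p$ and by images of sections of the log structure.

A lift to $X$ of a vector field on $S$ is called \emph{superconformal} if it preserves $\cD$.

\begin{lemma}\label{lreg}
Let $\tilde v$ be a local superconformal lift of an odd vector field $v$. Then $\tilde v^\dagger$ modulo $p$ extends across $\Sigma$ to a superconformal lift of $v^\dagger$.
\end{lemma}
\begin{proof}
Since $\Phi_X$ is superconformal and lies over $\Phi$, only the regularity along $\Sigma$ needs proof. The pairings of $\tilde v^\dagger$ with forms from $S$ are regular. By \eqref{ePhiX} and \eqref{edag}, we have modulo $p$
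\[
\langle\tilde v^\dagger,\dlog z+dy\rangle\in\cO_X+\vartheta\,\cO_X,\qquad\langle\tilde v^\dagger,d\vartheta\rangle\in\cO_X .
\]
Near $\Sigma$, the forms
\begin{align*}
ds+s^2\dlog z&=s^2(\dlog z+dy),\\
d\varsigma+s\varsigma\dlog z&=-s\,d\vartheta-s^2\vartheta\,(\dlog z+dy)
\end{align*}
give a basis of $\Omega_{X/S}$, by \eqref{ecov}. Their pairings with $\tilde v^\dagger$ are regular, because $s\vartheta=-\varsigma$.
\end{proof}

\subsection{A boundary stratum}\label{sstratum}
Suppose that $g\geq2$ and $(g,r)\neq(2,0)$. Then $n\geq2$ in \S\,\ref{sgraph}, and we may take $w_1b_1$ and $w_2b_2$ as two of the $g$ further Ramond edges. Call these nodes $e_1$ and $e_2$. Proposition \ref{pdense} gives a point of $N_k$ with this graph over any prescribed component of $M_k$.

Smooth only the node $b_1w_2$, and let $(C,L,h)$ be the geometric generic member of the resulting family. It has one four-pointed component $Y$. Choose a coordinate $t$ on the coarse line of $Y$ such that $e_1$ is at $0$, $e_2$ is at $\infty$, and the two NS nodes are the roots of
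\[
Q=t^2-ut+1 .
\]
Then $u$ is transcendental over $k$. Choose also a section $\theta_Y$ of $L|_Y$ with square $\dlog t$.

On $Y$ we have $h=HQ^{-m}(\dlog t)^m$, where $H=\sum_{i=0}^{2m}H_it^i$. The coefficients $H_0$ and $H_{2m}$ are $\pm1$. They are equal at the totally degenerate point, by the choice of signs in Proposition \ref{pdense}. Replacing $h$ by $-h$ if necessary, we may assume $H_0=H_{2m}=1$.

By \eqref{eH}, the form $H^{-2}Q^{-1}\dlog t$ has no residue at the simple zeros of $H$. Hence $H$ divides $(tQH')'$. Comparing leading coefficients gives Heun's equation
\begin{equation}\label{eHeun}
(tQH')'+(t+\beta)H=0
\end{equation}
for some constant $\beta$ (cf.\ \cite{BW}). Equivalently,
\begin{equation}\label{erec}
(i+1)^2H_{i+1}-\bigl(i(i+1)u-\beta\bigr)H_i+i^2H_{i-1}=0 .
\end{equation}
This recurrence determines $H$ from $H_0$, and it is invariant under $i\mapsto2m-i$. So $H_i=H_{2m-i}$, and $H$ is defined over $K=k(u,\beta)$.

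On the three-pointed components, $h$ is defined over $k$, since the proof of Proposition \ref{petale} shows that it has no deformations there. The nodes, the twisted structure, the spin structure and $\theta_Y$ require only the extraction of square roots. Thus all our data are defined over a tower $K'$ of quadratic extensions of $K$.

For $\zeta\in H^0(C,L^j\otimes K_C)$ and $i=1,2$, let $\zeta(e_i)$ be the value at $e_i$ of the function $\zeta|_Y/(\theta_Y^j\dlog t)$.

\begin{prop}\label{pnode}
Over $K'$, there is a homomorphism $\EE\to\VV$, $\omega\mapsto\zeta$, such that
\[
\zeta(e_1)+\zeta(e_2)=\pm\bigl(\overline\omega(e_1)-\overline\omega(e_2)\bigr),
\]
where $\overline\omega$ is the image of $\omega$ in $\UU$.
\end{prop}
\begin{proof}
Work on a chart $S$ at a general point of the stratum. Let $Z\subseteq S$ be defined by $p$ and the smoothing parameters of the nodes. Thus $Z$ retains all the odd directions. Let $Y_i$ be the three-pointed component of $X_Z$ which meets $Y$ at $e_i$. We shall construct a canonical odd section $v$ of $\cT_S|_Z$ with $v^\dagger=v$, and compute $v^2$.

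\emph{Step 1: canonical coordinates at $e_i$.} Consider the closed substacks of $Y_i$ that are locally defined by one odd function whose reduction generates $L$. Their deformations are governed by $L^{-1}$, which has no cohomology on this component. So there is exactly one such substack $Y_i^+$, and its normal bundle has no sections.

If $\theta^+$ is a local equation of $Y_i^+$, then $\varphi_1(\theta^+)$ defines another such substack away from $\Sigma$. Near $\Sigma$, write $\theta^+=\theta-\xi$, where $\xi$ lies in the ideal generated by the odd functions of $Z$. Then $-s\,\varphi_1(\theta^+)=\varsigma+s\,\varphi_1(\xi)$ is regular, and its reduction generates $L$. By uniqueness, $\varphi_1(\theta^+)$ also defines $Y_i^+$.

Choose superconformal coordinates near $e_i$ such that $\theta$ reduces to $\theta_Y$ at $e_i$, and such that $Y_i^+$ meets the nodal fiber $\mathbb{A}_Z^{0|1}$ in $\theta=0$. This can be arranged by the substitutions $(z|\theta)\mapsto(z^l|\sqrt l\,\theta)$, with $l$ prime to $p$, and $(z|\theta)\mapsto(z(1-\xi\theta)\,|\,\theta+\xi)$, with $\xi$ from the base. On the nodal fiber, these conditions determine $\theta$ and the relative form $\dlog z$. There, $\cA$ has the $\cO_Z$-basis
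\[
\partial,\qquad G_0=\partial_\theta-\theta\partial,\qquad\text{with }G_0^2=-\partial .
\]

By the invariance of $Y_i^+$, we have $\vartheta=a\theta$ on the nodal fiber, with $a\in\cO_Z$ reducing to $h_z^{-1}=1$. The derivation $\partial$ kills the functions on this fiber. Since $\dlog z+dy+\vartheta\,d\vartheta$ is a multiple of $\varpi$, we get $a^2=1$ and $dy=0$ as a relative form. So $a=1$, and \eqref{edag} gives $G_0^\dagger=G_0$ on the nodal fiber.

\emph{Step 2: the vector field.} Let $\widetilde X$ be obtained from $X_Z$ by separating the branches at $e_1$ and $e_2$. The normalization sequence gives a coboundary
\[
\delta:\cA|_{e_1}\oplus\cA|_{e_2}\to H^1(X_Z,\cA).
\]
Define $v$ by $\KS(v)=\delta(G_0,-G_0)$. This means that $v$ has a superconformal lift $\tilde v$ on $\widetilde X$ whose jumps $\tilde v|_{Y_i}-\tilde v|_Y$ at $e_1,e_2$ are $G_0,-G_0$.

By Lemma \ref{lreg} and Step 1, $\tilde v^\dagger$ is a superconformal lift of $v^\dagger$ with the same jumps. So $v^\dagger-v$ has a superconformal lift on $X_Z$. By (W3), $v^\dagger=v$.

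\emph{Step 3: its square.} The field $\tilde v$ is tangent to $Y_i^+$, because the normal bundle has no sections. Hence, on the nodal fiber, $\tilde v|_{Y_i}$ is the coordinate lift of $v$ plus an $\cO_Z$-multiple of $\partial$. It therefore anticommutes with $G_0$. It follows that $\tilde v^2$ has jump $-G_0^2=\partial$ at both nodes, so that
\[
\KS(v^2)=\delta(\partial,\partial).
\]

\emph{Step 4.} For $\omega\in\EE$, the odd function $\langle v,\omega\rangle$ on $Z$ is fixed by $\varphi_1$, by \eqref{edag} and Step 2. Let $\zeta\in\VV$ be its class modulo $J^2$. The construction depends only on the choices made over $K'$, so $\omega\mapsto\zeta$ is defined over $K'$.

Since $\omega$ is closed, $v\langle v,\omega\rangle=\langle v^2,\omega\rangle$. Modulo $J$, this reads $\langle v,\zeta\rangle=\langle v^2,\overline\omega\rangle$. Serre duality computes both sides as sums of residues on $Y$ at $0$ and $\infty$, where $\dlog t$ has residues $1$ and $-1$. Up to sign, the left side is $\zeta(e_1)+\zeta(e_2)$ and the right side is $\overline\omega(e_1)-\overline\omega(e_2)$.
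\end{proof}

\subsection{The proof of Theorem C}
Let $\overline\omega\in H^0(C,L^2\otimes K_C)$ be equal to $(1-t^2)Q^{-1}(\dlog t)^2$ on $Y$, and have zero quadratic residue at all special points other than $e_1,e_2$. This determines $\overline\omega$, because a logarithmic quadratic differential on a three-pointed line is given by its three residues.

We claim that $\Car(h^2\overline\omega)=\overline\omega^{(p)}$. The residues agree, since $h_z^2=1$ at the nodes. On $Y$, the claim says in addition that $t^p$ does not occur in $H^2(1-t^2)$, which follows from the symmetry of $H$. By Proposition \ref{pord}, $\overline\omega\in\UU(K')$. We have $\overline\omega(e_1)-\overline\omega(e_2)=2$.

Suppose that \eqref{eE} splits modulo $p$ on our component of $N_k$. Then $\overline\omega$ lifts to $\EE(K')$. Proposition \ref{pnode} gives $\zeta\in\VV(K')$ with $\zeta(e_1)+\zeta(e_2)\neq0$. Write
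\[
\zeta|_Y=(c_0+c_1t+c_2t^2)\,Q^{-1}\theta_Y\dlog t,\qquad c_0+c_2\neq0 .
\]
The equation $\Car(h\zeta)=\zeta^{(p)}$ says that $c_i^p$ is the coefficient of $t^{pi}$ in $HQ^m(c_0+c_1t+c_2t^2)$. Let $A_0$ be the coefficient of $t^{p-1}$ in $HQ^m$. Let $A_1$ be the coefficient of $t^{p}$, which equals that of $t^{p-2}$. Then $c_0,c_2\in\FF_p$, and $x=c_1/(c_0+c_2)$ satisfies
\begin{equation}\label{eAS}
x^p=A_0x+A_1 .
\end{equation}
Since $[K':K]$ is a power of $2$, the element $\mathrm{Tr}_{K'/K}(x)/[K':K]$ is a solution in $K$. This contradicts Lemma \ref{lAS} below.

Finally, $N_k$ is smooth, so the fundamental group of a dense open substack of a component surjects onto that of the component. Hence there is no splitting over such an open substack either. The last assertion of Theorem C follows from Theorem B (iii). \qed

\begin{lemma}\label{lAS}
Equation \eqref{eAS} has no solution in $K$.
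\end{lemma}
\begin{proof}
Let $\Gamma$ be the smooth proper curve with function field $K$. For $i\leq m$, the recurrence \eqref{erec} expresses $H_i$ as a polynomial of degree $i$ in $u,\beta$, with leading form
\begin{equation}\label{elead}
\prod_{j<i}\frac{j(j+1)u-\beta}{(j+1)^2}.
\end{equation}
Since $m=-\frac12$ in $k$, the recurrence at $i=m$ reads
\begin{equation}\label{ecurve}
H_{m-1}=2\gamma H_m,\qquad\text{where }\gamma=-\beta-u/4 .
\end{equation}
Up to a constant, the leading form of this equation is $\prod_{j=0}^m(\beta-j(j+1)u)$, and these factors are distinct. So $\beta$ is integral over $k[u]$, and $\Gamma$ is unramified over $u=\infty$. For each $j\in\{0,\dots,m\}$ there is at most one point $\infty_j$ over $u=\infty$ with $\beta/u=j(j+1)$, and there are no other such points.

Suppose that $x\in K$ solves \eqref{eAS}. Then $x$ is integral over $k[u]$. The coefficient of $t^i$ in each of $H$ and $Q^m$ has degree at most $\min(i,2m-i)$. Hence $A_1$ has degree at most $p-2$, and $A_0$ is $(-u)^mH_m$ plus terms of degree at most $p-2$. The leading form of $H_m$ vanishes at $\infty_j$ for $j<m$. Comparing orders in \eqref{eAS}, we see that $x$ has at most a simple pole at $\infty_m$, and no other pole.

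Now specialize to $u=2$. The operator $H\mapsto(tQH')'+tH$ preserves the polynomials of degree less than $p$, and it acts by
\[
(t-1)^l\mapsto\bigl(l(l+1)+1\bigr)(t-1)^l+(l+1)^2(t-1)^{l+1}.
\]
Its eigenvalues have multiplicity at most two. By \eqref{eHeun} and Hensel's lemma, the ramification indices of $\Gamma$ over $u=2$ are at most two.

Every eigenvector vanishes at $t=1$. For eigenvalues other than $1$, this follows from triangularity. For the eigenvalue $1$, the eigenspace is a line by \eqref{erec}, and it contains $(t-1)^{p-1}$. Since $Q^m=1+t+\dots+t^{p-1}$ at $u=2$, we obtain $A_0=H(1)=0$ and $A_1=H(1)-1=-1$. Thus $x=-1$ at every point over $u=2$. Replacing $t$ by $-t$, we find that $x=1$ at every point over $u=-2$.

So $x$ is nonconstant. It therefore has degree one, with its pole at $\infty_m$. The function $u$ is totally ramified over $\pm2$, and has degree at most two. This leaves two cases:
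\[
u=-2x\qquad\text{or}\qquad u=-x-x^{-1}.
\]
By \eqref{elead} and \eqref{ecurve}, we have $\gamma\sim1/(8u)$ at $\infty_m$. In the first case $\gamma\in k[u]$, which is impossible.

In the second case, $\gamma$ is a Laurent polynomial in $x$ with at most a simple pole at $x=0$. Hence $\gamma=-1/(8x)$ and $H_m=-4xH_{m-1}$. If $p\geq5$, the recurrence at $i=m-1$ gives
\[
\frac94\cdot\frac{H_{m-2}}{H_{m-1}}=u+\gamma+x=-\frac9{8x}.
\]
So $H_{m-2}/H_{m-1}\sim1/(2u)$ at $\infty_m$. But \eqref{elead} gives $H_{m-2}/H_{m-1}\sim9/(16u)$, and $\frac9{16}\neq\frac12$ in $k$. If $p=3$, then $A_0=2+u\beta\sim-u^2$ and $x\sim-u$ at $\infty_m$, so the two sides of \eqref{eAS} have opposite leading terms. In each case we have a contradiction.
\end{proof}

\end{document}
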